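\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}

\title{Inner functions without angular derivatives are one-sided Bernoulli shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the boundary map of an inner function fixing the origin is isomorphic to the one-sided shift on $[0,1]^{\mathbb N}$ if and only if the function has a finite angular derivative at almost no point. In particular, any two contractive inner functions are measurably conjugate. The only other inner functions fixing the origin which are one-sided Bernoulli shifts are monomials. However, all of them, rotations excepted, become isomorphic after taking the product with the shift. The proofs combine an asymptotic estimate for the transport distance between Aleksandrov-Clark measures with an isomorphism theorem for maps with non-atomic fibres.
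\end{abstract}

\section{Introduction}

Let $\D$ be the open unit disc and let $m$ be normalized Lebesgue measure on $\T$. An analytic mapping $f:\D\to\D$ is inner if its radial limits have modulus one almost everywhere. These limits define a map of $\T$, again denoted by $f$, which by L\"owner's Lemma preserves $m$ when $f(0)=0$. Following Nicolau \cite{Ni}, we call $f$ contractive if its hyperbolic derivative
$$
D_h(f)(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2},\qquad z\in\D,
$$
has supremum smaller than $1$. It is proved in \cite{Ni} that an inner function is contractive exactly when its boundary map has a strong mixing property: normalized length on any arc $I$ is sent to a measure uniformly comparable to harmonic measure from $f(z_I)$, where $z_I$ is the top of the Carleson box over $I$. Our purpose is to identify these boundary maps as measurable dynamical systems. It turns out that there is only one of them, that it is a Bernoulli shift, and that much less than contractivity is needed.

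Two measure preserving maps $T$ and $T'$ are \emph{isomorphic} if there is a bimeasurable, measure preserving bijection $\varphi$ between sets of full measure with $\varphi\circ T=T'\circ\varphi$ almost everywhere. A \emph{one-sided Bernoulli shift} is the map $(\omega_0,\omega_1,\dots)\mapsto(\omega_1,\omega_2,\dots)$ on $\Omega=[0,1]^{\mathbb N}$, equipped with a product measure $p^{\mathbb N}$. When $p$ is Lebesgue measure we call it the \emph{continuous shift} and denote it by $S$.

\medskip

Let $f$ be inner with $f(0)=0$ and write $k_\xi(z)=(1-\overline\xi z)^{-1}$. The Aleksandrov-Clark measures of $f$ are the probability measures $\sigma_\alpha$, $\alpha\in\T$, determined by
\begin{equation}\label{clark}
k_\alpha(f(z))=\int_{\T}k_\xi(z)\,d\sigma_\alpha(\xi),\qquad z\in\D .
\end{equation}
We will use the following classical facts, for which we refer to Chapter 9 of \cite{CMR} and to \cite{Po2}. The measure $\sigma_\alpha$ is carried by $f^{-1}(\{\alpha\})$, depends weak-$*$ continuously on $\alpha$, and satisfies $\int\sigma_\alpha\,dm(\alpha)=m$. Its atoms are the points $\xi\in f^{-1}(\{\alpha\})$ where $f$ has a finite angular derivative, and $\sigma_\alpha(\{\xi\})=1/|f'(\xi)|$. At such a point, by the Julia-Carath\'eodory Theorem,
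\begin{equation}\label{julia}
\frac{zf'(z)}{f(z)}\to|f'(\xi)|\quad\text{and}\quad\frac{1-|f(z)|}{1-|z|}\to|f'(\xi)|
\end{equation}
as $z\to\xi$ non-tangentially. Where there is no finite angular derivative, the second quotient tends to infinity and we set $|f'(\xi)|=\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be an inner function with $f(0)=0$. The following conditions are equivalent:

(a) $|f'(\xi)|=\infty$ for almost every $\xi\in\T$.

(b) $\sigma_\alpha$ has no atoms for almost every $\alpha\in\T$.

(c) The map $f$ on $(\T,m)$ is isomorphic to the continuous shift.
\end{theorem}

\begin{cor}\label{contractive}
Any two contractive inner functions $f$ and $g$ are measurably conjugate. That is, there is a bimeasurable bijection $\varphi$ between subsets of $\T$ of full measure, which preserves null sets in both directions, such that $\varphi\circ f=g\circ\varphi$ almost everywhere.
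\end{cor}

\begin{cor}\label{all}
An inner function $f$ with $f(0)=0$ is isomorphic to a one-sided Bernoulli shift if and only if either $|f'|=\infty$ almost everywhere on $\T$, or $f(z)=\lambda z^n$ with $|\lambda|=1$ and $n\geq2$.
\end{cor}

Some comments are in order.

\textbf{1. Independent digits.} Condition (c) says that there is a function $u:\T\to[0,1]$ such that $u,u\circ f,u\circ f\circ f,\dots$ are independent, uniformly distributed, and together determine the point of $\T$. Thus $f$ acts by deleting the first digit of an expansion, as $z^2$ does with binary digits. Iterates of inner functions were known to imitate independent random variables in weaker senses. See \cite{Aa} and \cite{Po1} for ergodicity and mixing, and \cite{NS} for the central limit theorem.

\textbf{2. One-sided and two-sided shifts.} Craizer \cite{Cr} proved that the invertible natural extension of an inner function fixing the origin, other than a rotation, is a two-sided Bernoulli shift. In that setting the coding may use a whole backward orbit, and entropy is the only invariant. One-sided isomorphism is much more restrictive, as Corollary \ref{all} shows; see also \cite{BH} and \cite{HR2}. The closest result we know is due to Heicklen and Hoffman \cite{HH}: a rational map with its measure of maximal entropy is a one-sided shift on finitely many symbols.

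\textbf{3. Roots and flows.} The continuous shift is isomorphic to the time one map of the semiflow $w(\cdot)\mapsto w(t+\cdot)-w(t)$ on Wiener space. Hence a function satisfying (a) embeds in a measure preserving semiflow of the circle, and has measurable roots of every order. It is also isomorphic to each of its iterates.

\textbf{4. Rigidity.} Conjugacies which are absolutely continuous homeomorphisms are known to be rigid (\cite{SS}, \cite{Ha}). In Section \ref{examples} we check that measurable conjugacies are also rigid for non-monomial functions which extend analytically across almost every point. We do not classify all the functions for which (a) fails, and we do not consider those without a fixed point in $\D$.

\medskip

When (a) fails, the atoms of the measures $\sigma_\alpha$ are the only obstruction to (c), in the following sense.

\begin{theorem}\label{stable}
Let $f$ be any inner function with $f(0)=0$ which is not a rotation. Then $f\times S$ is isomorphic to $S$.
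\end{theorem}

The proofs have two ingredients. Given a continuous pseudometric $c$ on a compact metric space and two probability measures $\nu,\nu'$, let $W_c(\nu,\nu')$ be the minimum of $\int c\,d\kappa$ over all couplings $\kappa$, that is, measures on the product with marginals $\nu$ and $\nu'$. Then $W_c$ is a weak-$*$ continuous pseudometric, and a minimizing coupling can be chosen as a Borel function of $(\nu,\nu')$. Moreover $W_c(\nu,\nu')$ is the supremum of $\int\phi\,d(\nu-\nu')$ over the real functions $\phi$ which are $1$-Lipschitz for $c$. See Chapters 4--6 of \cite{Vi}. On the circle we will always use the distance
$$
d(\xi,\eta)=\left|\frac{\xi-\eta}{2}\right|^{1/2}.
$$
The measures $\sigma_\alpha$ are mutually singular, and under (a) the map $f$ has no inverse branches along which to compare them. The next estimate takes the place of the contraction of inverse branches.

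\begin{theorem}\label{transport}
Let $f$ be an inner function with $f(0)=0$. There is an absolute constant $C$ such that $W_d(\sigma_\alpha,\sigma_\beta)\leq C\,d(\alpha,\beta)$ for all $\alpha,\beta\in\T$. Moreover, for every $\alpha\in\T$,
$$
\limsup_{\beta\to\alpha}\frac{W_d(\sigma_\alpha,\sigma_\beta)}{d(\alpha,\beta)}\leq\sum_{\xi\in\T}\sigma_\alpha(\{\xi\})^{3/2}.
$$
\end{theorem}

The first assertion is the known boundedness of the Aleksandrov operator on H\"older classes (see \cite{Ma}). What matters for us is the second one, with constant exactly $1$.

\medskip

The second ingredient belongs to ergodic theory. By a \emph{system} we mean a compact metric space $(X,d)$ with $d\leq1$, a Borel probability measure $\mu$, an ergodic measure preserving Borel map $T$, and a weak-$*$ continuous family $\{\sigma_x:x\in X\}$ of probability measures such that
$$
\int_X\sigma_x\,d\mu(x)=\mu\qquad\text{and}\qquad\sigma_x(T^{-1}\{x\})=1\ \text{ for a.e. }x .
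$$
The system is \emph{diffuse} if almost every $\sigma_x$ has no atoms. Define continuous pseudometrics $c_n\leq n$ on $X$ by $c_0=0$ and
\begin{equation}\label{cn}
c_{n+1}(x,x')=d(x,x')+W_{c_n}(\sigma_x,\sigma_{x'}).
\end{equation}
So $c_n$ is the least expected total distance between two random backward orbits of length $n$ which are coupled one step at a time. We say that the system has the \emph{coupling property} if
$$
\lim_{n\to\infty}\frac1n\int_X\int_X c_n\,d\mu\,d\mu=0 .
$$

\begin{theorem}\label{iso}
A system is isomorphic to the continuous shift if and only if it is diffuse and has the coupling property.
\end{theorem}

This is an analogue, for non-atomic fibres, of the theorem of Hoffman and Rudolph \cite{HR} on uniformly finite-to-one maps. The coupling property is modelled on their tree very weak Bernoulli condition and on Vershik's iterated Kantorovich metrics \cite{Ve}. The problem of generating a stationary process by independent innovations goes back to Wiener and Rosenblatt \cite{Ro}. We do not know a reference for Theorem \ref{iso} and give a complete proof, based on the Baire category approach to Ornstein's theory due to Burton and Rothstein \cite{BR}.

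Sections \ref{sec2} and \ref{sec3} are independent and contain the proofs of Theorems \ref{transport} and \ref{iso}. Theorems \ref{main} and \ref{stable} and the corollaries are deduced in Section \ref{sec4}. Section \ref{examples} gives examples. We write $A\lesssim B$ when $A\leq CB$ with an absolute constant $C$.

\section{Proof of Theorem \ref{transport}}\label{sec2}

Given a real measure $\nu$ on $\T$, let $P[\nu]$ be its Poisson integral and set
$$
M(r,\nu)=\int_{\T}|P[\nu](r\xi)|\,dm(\xi),\qquad 0<r<1 .
$$
The Poisson kernel at radius $r$ has integral $1$, and its derivative along the circle has $L^1$ norm $\lesssim(1-r)^{-1}$. Hence
\begin{equation}\label{dirac}
M(r,\delta_\alpha-\delta_\beta)\lesssim\min\left\{1,\frac{|\alpha-\beta|}{1-r}\right\}.
\end{equation}
We need a standard estimate of Littlewood-Paley type.

\begin{lem}\label{LP}
If $\nu_1,\nu_2$ are probability measures on $\T$, then
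$$
W_d(\nu_1,\nu_2)\lesssim\int_0^1\frac{M(r,\nu_1-\nu_2)}{(1-r)^{1/2}}\,dr .
$$
\end{lem}

\begin{proof}
Let $\nu=\nu_1-\nu_2$ and let $\phi$ be $1$-Lipschitz for $d$. Then $\phi$ is H\"older continuous of exponent $1/2$, so its harmonic extension $\Phi$ satisfies $|\nabla\Phi(z)|\lesssim(1-|z|)^{-1/2}$. The function
$$
g(r)=\int_{\T}\Phi(r\xi)P[\nu](r\xi)\,dm(\xi)=\int_{\T}\Phi(r^2\xi)\,d\nu(\xi)
$$
vanishes at $0$ and tends to $\int\phi\,d\nu$ as $r\to1$. Expanding in Fourier series we get
$$
g'(r)=2\int_{\T}\partial_r\Phi(r\xi)\,P[\nu](r\xi)\,dm(\xi).
$$
Therefore $|g'(r)|\lesssim(1-r)^{-1/2}M(r,\nu)$. Integrate and take the supremum over $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transport}]
By \eqref{clark}, $P[\sigma_\alpha-\sigma_\beta]=P[\delta_\alpha-\delta_\beta]\circ f$. Littlewood's subordination principle then gives
\begin{equation}\label{sub}
M(r,\sigma_\alpha-\sigma_\beta)\leq M(r,\delta_\alpha-\delta_\beta).
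\end{equation}
The first assertion follows from \eqref{dirac}, \eqref{sub} and Lemma \ref{LP}.

For the second one, fix $\alpha$ and write $\sigma=\sigma_\alpha$ and $\beta=\alpha e^{is}$, where $s\to0$. We will show that $\sigma_\beta$ is close to the measure obtained from $\sigma$ by moving each atom with speed equal to its mass. Put
$$
a(\eta)=\sigma(\{\eta\}),\qquad\eta_s=\eta\,e^{isa(\eta)},\qquad\eta\in\T,
$$
and let $\widetilde\sigma$ be the image of $\sigma$ under $\eta\mapsto\eta_s$. Then
$$
W_d(\sigma,\widetilde\sigma)\leq\int_{\T}d(\eta,\eta_s)\,d\sigma(\eta)\leq|s/2|^{1/2}\sum_\eta a(\eta)^{3/2}.
$$
Since $d(\alpha,\beta)=|\sin(s/2)|^{1/2}$, it is enough to prove that $W_d(\sigma_\beta,\widetilde\sigma)=o(|s|^{1/2})$. By Lemma \ref{LP} and the change of variables $r=1-t|s|$,
$$
\frac{W_d(\sigma_\beta,\widetilde\sigma)}{|s|^{1/2}}\lesssim\int_0^{1/|s|}\frac{M(1-t|s|,\sigma_\beta-\widetilde\sigma)}{t^{1/2}}\,dt .
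$$
Apply \eqref{sub} to $\sigma_\beta-\sigma$ and write $\sigma-\widetilde\sigma=\int(\delta_\eta-\delta_{\eta_s})\,d\sigma(\eta)$. Then \eqref{dirac} shows that the integrand is $\lesssim t^{-1/2}\min\{1,1/t\}$. So by dominated convergence we only need to show that, for each fixed $t>0$,
\begin{equation}\label{goal}
\lim_{s\to0}M(1-t|s|,\sigma_\beta-\widetilde\sigma)=0 .
\end{equation}

Let $r=1-t|s|$ and $\|h\|=\int|h(r\xi)|\,dm(\xi)$. Consider the Cauchy transforms of $\sigma$, $\sigma_\beta$ and $\widetilde\sigma$, namely
$$
K=k_\alpha\circ f,\qquad K_\beta=k_\beta\circ f,\qquad\widetilde K=\int_{\T}k_{\eta_s}\,d\sigma(\eta).
$$
We have $P[\sigma_\beta-\widetilde\sigma]=2\operatorname{Re}(K_\beta-\widetilde K)$. We will use twice the identity
\begin{equation}\label{resolvent}
k_{\eta e^{i\theta}}-k_\eta=(e^{-i\theta}-1)(k_\eta-1)\,k_{\eta e^{i\theta}} .
\end{equation}
Write $\zeta=e^{-is}-1$. Composing \eqref{resolvent} with $f$ gives $K/K_\beta=1-\zeta(K-1)$, and hence
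$$
K_\beta-\widetilde K=\frac{K_\beta}{K}\,R,\qquad\text{where}\quad R=\zeta(K-1)\widetilde K-(\widetilde K-K).
$$
On the circle $|z|=r$ the Schwarz Lemma gives
$$
\left|\frac{K_\beta}{K}\right|=\left|\frac{\alpha-f}{\beta-f}\right|\leq1+\frac{|s|}{1-r}=1+\frac1t .
$$
Thus \eqref{goal} will follow from $\|R\|\to0$. Write $(K-1)\widetilde K$ as a double integral and separate the diagonal. Applying \eqref{resolvent} to each atom in $\widetilde K-K$, we obtain
\begin{align*}
R={}&\zeta\iint_{\xi\neq\eta}(k_\xi-1)k_{\eta_s}\,d\sigma(\xi)\,d\sigma(\eta)\\
&+\sum_\eta a(\eta)\Big[a(\eta)\zeta-\big(e^{-isa(\eta)}-1\big)\Big](k_\eta-1)k_{\eta_s}.
\end{align*}
Since $|k_\xi-1|\leq|k_\xi|$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\|(k_\xi-1)k_{\eta_s}\|\leq\frac1{1-r^2}\leq\frac1{t|s|},\qquad\xi,\eta\in\T .
\end{equation}
The expression in square brackets has modulus at most $s^2$, so the sum has norm at most $|s|/t$. Now fix $\xi\neq\eta$. For small $s$, at every point of $\D$ one of the functions $k_\xi$, $k_{\eta_s}$ is bounded by $4/|\xi-\eta|$. Hence $\|(k_\xi-1)k_{\eta_s}\|=O(\log(1/|s|))$. Since $|\zeta|\leq|s|$, estimate \eqref{CS} and dominated convergence show that the first term of $R$ also tends to zero in norm. This proves \eqref{goal}.
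\end{proof}

\section{Proof of Theorem \ref{iso}}\label{sec3}

Let $X,Y$ be compact metric spaces with Borel probability measures $\mu_X,\mu_Y$. Let $\M$ be the set of positive measures on $X\times Y$ whose marginals are at most $\mu_X$ and $\mu_Y$. It is compact and metrizable in the weak-$*$ topology. In this section $a$ and $b$ denote bounded Borel functions on $X$ and $Y$, and
$$
\lambda(a\otimes b)=\int a(x)b(y)\,d\lambda(x,y).
$$
Approximating $a$ and $b$ in $L^1$ by uniformly bounded continuous functions, we see that
\begin{equation}\label{cont}
\lambda\mapsto\lambda(a\otimes b)\ \text{ is continuous on }\M .
\end{equation}
Given a Borel map $\pi:X\to Y$, the function $d(\pi(x),y)$ is a uniform limit of finite sums of such products, by the Stone-Weierstrass Theorem on $Y\times Y$. So $\lambda\mapsto\int d(\pi(x),y)\,d\lambda$ is also continuous on $\M$.

If $A\subset X$ is a Borel set and $\pi:A\to Y$ is a Borel map, its \emph{graph measure} $\gamma(\pi)$ is the image of $\mu_X|_A$ under $x\mapsto(x,\pi(x))$. The first of our three lemmas is well known.

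\begin{lem}\label{graphs}
Assume that $\mu_X$ has no atoms and that $\rho\in\M$ has first marginal $\mu_X|_A$. Then there are Borel maps $\pi_n:A\to Y$ such that $\gamma(\pi_n)$ has the same marginals as $\rho$ and $\gamma(\pi_n)\to\rho$.
\end{lem}

\begin{proof}
Take finite Borel partitions $\{A_i\}$ of $A$ and $\{B_j\}$ of $Y$ into sets of diameter at most $1/n$. Split $A_i$ into sets $A_{ij}$ of measure $\rho(A_i\times B_j)$. A non-atomic measure can be mapped onto any measure of the same mass, so we can let $\pi_n$ send $\mu_X|_{A_{ij}}$ to the second marginal of $\rho|_{A_i\times B_j}$. Then $\gamma(\pi_n)$ and $\rho$ have the same marginals and give the same mass to each $A_i\times B_j$.
\end{proof}

From now on $X$ and $Y$ are diffuse systems, and we use the letters $d,T,\sigma$ for both. Note that $\mu_X$ and $\mu_Y$ have no atoms. Let $La(x)=\int a\,d\sigma_x$, and similarly on $Y$. Let $\J$ be the set of probability measures $\lambda\in\M$ such that
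\begin{equation}\label{joining}
\lambda\big(a\otimes(b\circ T)\big)=\lambda(La\otimes b),\qquad
\lambda\big((a\circ T)\otimes b\big)=\lambda(a\otimes Lb)
\end{equation}
for all $a$ and $b$. This set contains $\mu_X\times\mu_Y$ and is compact by \eqref{cont}. Since $L(a\circ T)=a$ almost everywhere, every $\lambda\in\J$ is invariant under $T\times T$.

We first approximate an element of $\J$ by maps which respect the fibres outside a small set. A related density theorem for finitely many steps appears in \cite{BPS}.

\begin{lem}\label{copy}
Let $\lambda\in\J$ and let $E\subset X$ be a Borel set with $\mu_X(E)>0$. Then there are Borel maps $\pi_n:X\to Y$ such that:

(a) $\pi_n$ sends $\sigma_x$ to $\sigma_{\pi_n(x)}$ for almost every $x\notin E$.

(b) $\gamma(\pi_n)(a\otimes b)\to\lambda(a\otimes b)$ for all $a$ and $b$.
\end{lem}

\begin{proof}
We begin by choosing coordinates on the fibres. Identify $X$ with $[0,1]$ by a Borel isomorphism. Let $F(x,\cdot)$ be the quantile function of $\sigma_x$ and let $v(x)=\sigma_{Tx}([0,x])$. For every $x$, the map $F(x,\cdot)$ sends Lebesgue measure to $\sigma_x$. Since $X$ is diffuse, $v$ is uniformly distributed under almost every $\sigma_x$, and $F(Tx,v(x))=x$ almost everywhere. Let $G$ and $w$ be the corresponding maps for $Y$.

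Let $(x',y')$ have law $\lambda$, so that $(Tx',Ty')$ has law $\lambda$ as well. Let $\kappa_{x,y}$ be the conditional law of $(v(x'),w(y'))$ given $(Tx',Ty')=(x,y)$. Apply the first identity in \eqref{joining} to functions of the form $(a\circ T)(h\circ v)$, whose image under $L$ is $a\int_0^1h$. It shows that $v(x')$ is independent of $(Tx',Ty')$. The same holds for $w(y')$. Hence, for $\lambda$-almost every $(x,y)$, both marginals of $\kappa_{x,y}$ are Lebesgue measure. Moreover, for any Borel set $A\subset X$,
\begin{equation}\label{kappa}
\int_{T^{-1}A\times Y}a\otimes b\,d\lambda=\int_{A\times Y}\int_{[0,1]^2}a(F(x,s))\,b(G(y,t))\,d\kappa_{x,y}(s,t)\,d\lambda(x,y).
\end{equation}

By Lemma \ref{graphs}, each $\kappa_{x,y}$ is a limit of graph measures of measure preserving maps of $[0,1]$. Also, every Borel subset of $X\times Y$ can be approximated in $\lambda$-measure by finite unions of Borel rectangles. So there are measure preserving maps $\theta^i_{x,y}$ of $[0,1]$, $i=1,2,\dots$, with the following two properties. For each $i$, the assignment $(x,y)\mapsto\theta^i_{x,y}$ is constant on the cells of a finite partition of $X\times Y$ into Borel rectangles. For $\lambda$-almost every $(x,y)$, we have $\gamma(\theta^i_{x,y})\to\kappa_{x,y}$ as $i\to\infty$. Given $\rho\in\M$, define a measure $\rho^i$ by
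\begin{equation}\label{lift}
\rho^i(a\otimes b)=\int_{X\times Y}\int_0^1a(F(x,s))\,b\big(G(y,\theta^i_{x,y}(s))\big)\,ds\,d\rho(x,y).
\end{equation}
Its marginals are $\int\sigma_x\,d\rho$ and $\int\sigma_y\,d\rho$, so $\rho^i\in\M$. For fixed $s$ the integrand is a finite sum of products of a function of $x$ and a function of $y$. Hence $\rho\mapsto\rho^i$ is continuous, by \eqref{cont} and dominated convergence.

Now let $X_0=T^{-1}E$ and $X_{k+1}=T^{-1}(X_k\setminus E)$. Thus $X_k$ consists of the points whose first visit to $E$ at a positive time occurs at time $k+1$. By ergodicity these sets form a partition of $X$, up to a null set. We define the maps $\pi_n$ on $X_k$ by induction on $k$, in such a way that
\begin{equation}\label{level}
\gamma(\pi_n|_{X_k})\in\M\qquad\text{and}\qquad\lim_{n\to\infty}\gamma(\pi_n|_{X_k})=\lambda|_{X_k\times Y}.
\end{equation}
For $k=0$ we use Lemma \ref{graphs}. Assume \eqref{level} holds for some $k$, and put $A=X_k\setminus E$, $\rho_n=\gamma(\pi_n|_A)$ and $\rho=\lambda|_{A\times Y}$. By \eqref{cont}, $\rho_n\to\rho$. On $X_{k+1}=T^{-1}A$ consider the maps
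$$
\pi_{n,i}(x)=G\Big(\pi_n(Tx),\ \theta^i_{Tx,\pi_n(Tx)}(v(x))\Big).
$$
Their graph measures are $\gamma(\pi_{n,i})=\rho_n^i$, and $\rho_n^i\to\rho^i$ as $n\to\infty$. As $i\to\infty$, the inner integral in \eqref{lift} converges $\lambda$-almost everywhere to the inner integral in \eqref{kappa}, by \eqref{cont} applied on $[0,1]^2$. So $\rho^i\to\lambda|_{X_{k+1}\times Y}$. Since $\M$ is metrizable, we obtain \eqref{level} for $k+1$ by setting $\pi_n=\pi_{n,i(n)}$ on $X_{k+1}$, where $i(n)\to\infty$ slowly enough.

For almost every $x\in A$, the measure $\sigma_x$ is carried by $T^{-1}\{x\}$ and $v$ is uniformly distributed under it. Hence $\pi_{n,i}$ sends $\sigma_x$ to $\sigma_{\pi_n(x)}$, which gives (a). The measures in \eqref{level} have mass $\mu_X(X_k)$, so summing over $k$ gives (b).
\end{proof}

The coupling property allows us to correct such a map to an element of $\J$.

\begin{lem}\label{correct}
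Assume that $Y$ has the coupling property and let $\varepsilon>0$. There are $\eta>0$ and a Borel set $H\subset Y$ with $\mu_Y(H)>1-\varepsilon$ for which the following holds. Let $\pi:X\to Y$ be a Borel map with $\mu_X(\pi^{-1}H)>1-\varepsilon$ which sends $\sigma_x$ to $\sigma_{\pi(x)}$ for every $x$ outside a Borel set $E$ with $\mu_X(E)\leq\eta$. Then there is $\lambda'\in\J$ such that
$$
\int d(\pi(x),y)\,d\lambda'(x,y)\leq4\varepsilon .
$$
\end{lem}

\begin{proof}
Let $c_n$ be the pseudometrics \eqref{cn} of $Y$. Choose $N$ and $y^*\in Y$ such that $\int c_N(y^*,y)\,d\mu_Y(y)<\varepsilon^2N/2$. Set
$$
H=\{y\in Y:c_N(y^*,y)\leq\varepsilon N/2\},\qquad\eta=\varepsilon/N .
$$
Then $\mu_Y(H)>1-\varepsilon$, and the triangle inequality gives $c_N\leq\varepsilon N$ on $H\times H$.

We construct a Markov chain $(x_n,y_n)$, $n\geq0$, with initial law $\mu_X\times\mu_Y$, and write $z_n=\pi(x_n)$. Let $n\equiv i$ modulo $N$, where $0\leq i<N$. Given $(x_n,y_n)$, choose $x_{n+1}$ with law $\sigma_{x_n}$. If $x_n\in E$, choose $y_{n+1}$ independently with law $\sigma_{y_n}$. If $x_n\notin E$, then $z_{n+1}$ has law $\sigma_{z_n}$. In this case take the minimizing coupling of $\sigma_{z_n}$ and $\sigma_{y_n}$ for the cost $c_{N-i-1}$, and choose $y_{n+1}$ according to this coupling conditioned on its first coordinate being $z_{n+1}$.

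In both cases, given $(x_n,y_n)$, the points $x_{n+1}$ and $y_{n+1}$ have laws $\sigma_{x_n}$ and $\sigma_{y_n}$. So the law $\lambda_n$ of $(x_n,y_n)$ has marginals $\mu_X$ and $\mu_Y$, and almost surely $Tx_{n+1}=x_n$ and $Ty_{n+1}=y_n$. It follows that
$$
\lambda_{n+1}\big(a\otimes(b\circ T)\big)=\lambda_n(La\otimes b),\qquad
\lambda_{n+1}\big((a\circ T)\otimes b\big)=\lambda_n(a\otimes Lb).
$$
By \eqref{cont}, any limit point $\lambda'$ of the averages $(kN)^{-1}\sum_{n<kN}\lambda_n$ belongs to $\J$.

The choice of the couplings, together with \eqref{cn}, gives
$$
\Ex\,d(z_n,y_n)+\Ex\,c_{N-i-1}(z_{n+1},y_{n+1})\leq\Ex\,c_{N-i}(z_n,y_n)+N\eta ,
$$
where the last term accounts for the event $x_n\in E$. Each of $z_n$ and $y_n$ lies outside $H$ with probability less than $\varepsilon$. Adding over a block of $N$ steps, we get
$$
\sum_{n=jN}^{jN+N-1}\Ex\,d(z_n,y_n)\leq\Ex\,c_N(z_{jN},y_{jN})+N^2\eta\leq3\varepsilon N+\varepsilon N .
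$$
Averaging over $j$ and passing to the limit gives the estimate for $\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Give $\Omega$ the distance $\sum_{j\geq0}2^{-j-1}|\omega_j-\omega_j'|$, and let $\sigma_\omega$ be the law of $(t,\omega_0,\omega_1,\dots)$ with $t$ uniform in $[0,1]$. This makes the continuous shift a diffuse system. Prefixing the same $t$ to two sequences halves their distance, so $c_n\leq2d$ and the coupling property holds. For the sufficiency it is therefore enough to show that any two diffuse systems $X,Y$ with the coupling property are isomorphic.

For $\delta>0$, let $U_\delta$ be the set of $\lambda\in\J$ such that $\int d(\pi(x),y)\,d\lambda<\delta$ for some Borel map $\pi:X\to Y$. This set is open in $\J$, and we claim that it is dense. Let $\lambda\in\J$ and $0<\varepsilon<\delta/4$, and take $\eta$ and $H$ from Lemma \ref{correct}. Pick $E\subset X$ with $0<\mu_X(E)\leq\eta$ and let $\pi_n$ be given by Lemma \ref{copy}. By part (b) of that lemma, $\mu_X(\pi_n^{-1}H)\to\mu_Y(H)>1-\varepsilon$. So for large $n$, after adding a null set to $E$, Lemma \ref{correct} provides $\lambda_n'\in U_\delta$ with $\int d(\pi_n(x),y)\,d\lambda_n'\leq4\varepsilon$. If $a$ and $b$ are Lipschitz, then
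$$
|\lambda_n'(a\otimes b)-\gamma(\pi_n)(a\otimes b)|\leq4\varepsilon\|a\|_\infty\operatorname{Lip}(b),
$$
while $\gamma(\pi_n)(a\otimes b)\to\lambda(a\otimes b)$. These test functions define the topology of $\J$ and $\varepsilon$ is arbitrary, so the claim follows.

Let $V_\delta$ be the open dense subset of $\J$ obtained by interchanging the roles of $X$ and $Y$. By Baire's Theorem there is $\lambda\in\bigcap_k(U_{1/k}\cap V_{1/k})$. With respect to $\lambda$, each coordinate is a limit in measure of functions of the other one. Hence there are Borel maps $\varphi,\psi$ with $y=\varphi(x)$ and $x=\psi(y)$ for $\lambda$-almost every $(x,y)$. They are measure preserving and inverse to each other almost everywhere. The invariance of $\lambda$ under $T\times T$ gives $\varphi\circ T=T\circ\varphi$ almost everywhere.

Conversely, let $\varphi:\Omega\to X$ be an isomorphism. By uniqueness of disintegration, $\varphi$ sends $\sigma_\omega$ to $\sigma_{\varphi(\omega)}$ for almost every $\omega$, so $X$ is diffuse. Take two independent random points of $\Omega$, and let $\omega^j,\widetilde\omega^j$ be the points obtained after prefixing the same uniform digit to both, $j$ times independently. Iterating \eqref{cn} gives
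$$
\int_X\int_Xc_n\,d\mu\,d\mu\leq\sum_{j<n}\Ex\,d\big(\varphi(\omega^j),\varphi(\widetilde\omega^j)\big).
$$
The terms of this sum tend to zero as $j\to\infty$, because $\varphi$ is a limit in measure of functions of finitely many coordinates. So $X$ has the coupling property.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{stable}}\label{sec4}

Let $f$ be an inner function with $f(0)=0$ which is not a rotation. The operator $La(\alpha)=\int a\,d\sigma_\alpha$ is the adjoint in $L^2(m)$ of composition with $f$. If $P_z$ is the Poisson kernel at $z$, then \eqref{clark} gives $LP_z=P_{f(z)}$. The iterates of $f$ tend to $0$ in $\D$, and the kernels $P_z$ span a dense subspace of $L^2(m)$. Hence
\begin{equation}\label{exact}
L^na\to\int_{\T}a\,dm\quad\text{in }L^2(m),\qquad a\in L^2(m).
\end{equation}
In particular $f$ is mixing. So $f$, the distance $d$ and the Aleksandrov-Clark measures form a system on $\T$.

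\begin{lem}\label{coupling}
This system has the coupling property.
\end{lem}

\begin{proof}
Let $e(\alpha,\beta)=\limsup_n c_n(\alpha,\beta)/n$ and let $\overline e$ be its integral with respect to $m\times m$. Since $c_n\leq n$, it is enough to show that $\overline e=0$.

Using the product coupling in \eqref{cn} and Fatou's Lemma, we get $e\leq(L\otimes L)e$. Hence $e\leq(L^n\otimes L^n)e$ for every $n$, and by \eqref{exact} the right hand side tends to $\overline e$ in $L^2(m\times m)$. Thus $e\leq\overline e$, and therefore $e=\overline e$, almost everywhere. By Fubini's Theorem it now suffices to prove that
\begin{equation}\label{local}
\lim_{\beta\to\alpha}e(\alpha,\beta)=0\quad\text{for almost every }\alpha\in\T .
\end{equation}

For $\delta>0$ consider the lower semicontinuous function
$$
q(\alpha)=\max\left\{\frac12,\ \sup_{0<d(\alpha,\beta)<\delta}\frac{W_d(\sigma_\alpha,\sigma_\beta)}{d(\alpha,\beta)}\right\}.
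$$
Since $f$ is not a rotation, \eqref{clark} shows that no $\sigma_\alpha$ is a unit point mass. Hence $\sum_\xi\sigma_\alpha(\{\xi\})^{3/2}<1$ for every $\alpha$. By Theorem \ref{transport}, $q$ is bounded independently of $\delta$, and at every point it decreases to a limit smaller than $1$ as $\delta\to0$. So we can fix $\delta$ with $\int\log q\,dm<0$.

Let $(\alpha_n,\beta_n)$ be the Markov chain which starts at $(\alpha,\beta)$ and moves according to the minimizing coupling of $\sigma_{\alpha_n}$ and $\sigma_{\beta_n}$ for the cost $d$. Write
$$
d_n=d(\alpha_n,\beta_n),\qquad\Pi_n=\prod_{j<n}q(\alpha_j).
$$
Iterating \eqref{cn} gives $c_n(\alpha,\beta)\leq\sum_{j<n}\Ex\,d_j$, and hence $e(\alpha,\beta)\leq\limsup_n\Ex\,d_n$.

Whatever $\beta$ is, $(\alpha_n)$ is a Markov chain with transition probabilities $\sigma_\alpha$. The measure $m$ is stationary for this chain, and ergodic by \eqref{exact}. So Birkhoff's Theorem shows that, for almost every starting point $\alpha$, we have $\Pi_n\to0$ almost surely. Fix such a point $\alpha$.

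Let $\tau$ be the first $n$ with $d_n\geq\delta$. If $n<\tau$, the conditional expectation of $d_{n+1}$ given the chain up to time $n$ is $W_d(\sigma_{\alpha_n},\sigma_{\beta_n})\leq q(\alpha_n)d_n$. Therefore $M_n=d_{n\wedge\tau}/\Pi_{n\wedge\tau}$ is a non-negative supermartingale. For any $K>0$ the maximal inequality gives
$$
\mathbb P\Big(\sup_nM_n\geq\delta/K\Big)\leq K\,d(\alpha,\beta)/\delta .
$$
On the event where $\sup M_n<\delta/K$ and $\sup\Pi_n\leq K$, we have $\tau=\infty$ and $d_n\leq\delta\Pi_n/K\to0$ almost surely. Since $d_n\leq1$, we deduce that
$$
e(\alpha,\beta)\leq\mathbb P\Big(\sup_n\Pi_n>K\Big)+K\,d(\alpha,\beta)/\delta .
$$
The first term does not depend on $\beta$. Letting $\beta\to\alpha$ and then $K\to\infty$, we obtain \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\{\xi\in\T:|f'(\xi)|<\infty\}$. The set $A\cap f^{-1}(\{\alpha\})$ consists of the atoms of $\sigma_\alpha$, so $\sigma_\alpha(A)$ is their total mass. Since $m(A)=\int\sigma_\alpha(A)\,dm(\alpha)$, conditions (a) and (b) are equivalent. A rotation satisfies neither (b) nor (c). For any other $f$, the equivalence of (b) and (c) follows from Lemma \ref{coupling} and Theorem \ref{iso}.
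\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Give $\T\times\Omega$ the average of the two distances and the measures $\sigma_\alpha\times\sigma_\omega$, which have no atoms. The map $f\times S$ is ergodic because both factors are mixing. Taking products of minimizing couplings, we see by induction that $c_n$ is at most the average of the corresponding pseudometrics of the factors. By Lemma \ref{coupling} the product has the coupling property, and Theorem \ref{iso} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{contractive}]
A contractive mapping is a strict contraction for the hyperbolic distance, so it has a fixed point in $\D$. Conjugating by automorphisms of $\D$, we can assume $f(0)=g(0)=0$. If $|f'(\xi)|<\infty$, then \eqref{julia} gives $D_h(f)(r\xi)\to1$ as $r\to1$, which is impossible. So $f$ satisfies condition (a) of Theorem \ref{main}, and the same holds for $g$.
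\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
For $n\geq2$, the map $\lambda z^n$ is conjugate by a rotation to $z^n$, which is the shift on digits in base $n$. Together with Theorem \ref{main}, this gives the sufficiency.

For the necessity, note that by uniqueness of disintegration any isomorphism preserves the function $x\mapsto\sigma_{Tx}(\{x\})$. For an inner function it equals $1/|f'|$. For a Bernoulli shift it equals $p(\{\omega_0\})$, which takes countably many values. So if $|f'|$ is finite on a set of positive measure, it is equal to a finite constant $n$ on a set of positive measure. By \eqref{julia}, the analytic function $zf'(z)-nf(z)$ has non-tangential limit $0$ on that set. It vanishes identically by the Luzin-Privalov uniqueness theorem (see \cite{Po2}). Hence $f(z)=\lambda z^n$, and $n\geq2$ because rotations are not mixing.
\end{proof}

\section{Examples}\label{examples}

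\subsection{Functions without angular derivatives}

By \eqref{julia}, condition (a) of Theorem \ref{main} holds as soon as
$$
\liminf_{r\to1}D_h(f)(r\xi)<1\quad\text{for almost every }\xi\in\T .
$$
This covers the inner functions of \cite{AAN}, whose hyperbolic derivative tends to zero at the boundary, and the contractive inner covering maps described in Section 5 of \cite{Ni}.

There are also explicit examples. For $k\geq1$ let $r_k=1-2^{-k}$, and consider
$$
b_k(z)=\frac{z^{2^k}+r_k}{1+r_kz^{2^k}},\qquad B_N=\prod_{k\geq N}b_k .
$$
On $\T$ we have $|b_k'|\geq2^k(1-r_k)/(1+r_k)\geq1/2$. Frostman's formula for the angular derivative of a Blaschke product gives $|B_N'|=\sum_{k\geq N}|b_k'|=\infty$ at every point of $\T$. Let $f$ be any inner function with $f(0)=0$. Since $|fB_N|\leq|B_N|$, the function $fB_N$ has no finite angular derivative either. Moreover $B_N\to1$ uniformly on compact sets. Hence every inner function fixing the origin is a locally uniform limit of inner functions isomorphic to the continuous shift.

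\subsection{Functions which extend analytically}

At the other extreme, the isomorphism class almost determines the function. The argument follows the use of the Jacobian by Shub and Sullivan \cite{SS}.

\begin{prop}
Let $f$ and $g$ be inner functions fixing the origin which extend analytically across almost every point of $\T$. Assume that $f$ is not a monomial. If $f$ and $g$ are isomorphic, then $g=R_2\circ f\circ R_1^{-1}$, where $R_1,R_2$ are both rotations or both reflections.
\end{prop}

\begin{proof}
Let $\varphi$ be an isomorphism. The proof of Corollary \ref{all} shows that $|g'|\circ\varphi=|f'|$ almost everywhere, and that neither $|f'|$ nor $|g'|$ is constant on a set of positive measure. So, up to a null set, $\T$ is a countable union of arcs $I$ on which $|f'|$ is a real analytic diffeomorphism onto an interval. The same holds for $|g'|$, with arcs $I'$.

Almost everywhere on $I\cap\varphi^{-1}(I')$, the map $\varphi$ agrees with the real analytic diffeomorphism $h$ between subarcs of $I$ and $I'$ defined by $|g'|\circ h=|f'|$. Since $\varphi$ is a measure preserving bijection, $|h'|=1$ almost everywhere on this set. If the set has positive measure, $h$ is therefore an isometry. So $\varphi$ agrees at almost every point with one of countably many isometries of $\T$.

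Consequently there are isometries $R_1,R_2$ such that $\varphi=R_1$ and $\varphi\circ f=R_2\circ f$ on a set of positive measure. On that set $g\circ R_1=R_2\circ f$, and by analyticity this identity holds on an arc. Since $f$ and $g$ preserve orientation, $R_1$ and $R_2$ are of the same type. Then $R_2\circ f\circ R_1^{-1}$ is an inner function which agrees with $g$ on an arc, and hence everywhere.
\end{proof}

\end{document}
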